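\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bundle}{Bundle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\hL}{\widehat{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
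\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Lie group models for equivariant classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connected $CW$-complex $Y$ we construct a regular Fr\'echet--Lie group $G$ with $BG\simeq Y$ whose stable equivariant principal bundles are classified by maps from the Borel construction to $Y$. This holds for almost free actions of all Lie groups, and for proper actions of discrete, linear and almost connected Lie groups. In particular the projective unitary group has an analogue in every cohomological degree. For circle actions and degrees at least three, no Banach--Lie group can play this role. If a compact or discrete group $\Gamma$ is allowed to act on the structure group, then every connected pointed $\Gamma$-homotopy type is a classifying space.
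\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a Lie group, $G$ a topological group and $X$ a proper $\Gamma$-$CW$-complex. A $\Gamma$-equivariant principal $G$-bundle over $X$ determines an ordinary principal $G$-bundle over the Borel construction $X_{h\Gamma}=E\Gamma\times_\Gamma X$. For a family $\calr$ of local representations this gives the \emph{Borel map}
\[
\Bundle_{\Gamma,G,\calr}(X)\to[X_{h\Gamma},BG].
\]
It is rarely bijective. When it is, equivariant bundles are classified by ordinary homotopy theory, and Borel cohomology classes acquire geometric representatives. L\"uck and Uribe~\cite{LU} prove bijectivity for compact abelian Lie groups $G$. They also prove it for stable bundles with structure group $\calp\calu(\calh)$ in the norm topology, provided that the action is almost free. These two cases describe $H^2(X_{h\Gamma};\IZ)$ and $H^3(X_{h\Gamma};\IZ)$. We ask which homotopy types $BG$ can occur in such a theorem if $G$ is to be a Lie group, possibly of infinite dimension.

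Our main result, Theorem~\ref{the:Borel}, says that all of them occur. For every connected $CW$-complex $Y$ there is a regular Fr\'echet--Lie group $G$ with $BG\simeq Y$ for which the Borel map is a bijection
\[
\Bundle_{\Gamma,G,\cals}(X)\xrightarrow{\cong}[X_{h\Gamma},Y]
\]
on stable bundles. The group $G$ does not depend on $\Gamma$ or $X$, and it satisfies Condition~(H) of~\cite{LU}. The theorem applies to almost free actions of arbitrary Lie groups, and to all proper actions if $\Gamma$ is discrete, linear or almost connected. For example, Borel cohomology in every positive degree classifies equivariant principal bundles, and every map $BK\to Y$ with $K$ a compact Lie group is induced by a smooth homomorphism $K\to G$.

We deduce this from the Realization Theorem~\ref{the:realization}. It turns a connected $L$-homotopy type $Z$ into an extension of Lie groups $G\to L$, in such a way that equivariant lifts of an $L$-bundle to $G$ correspond to homotopy classes of equivariant sections of the associated $Z$-bundle. The case $L=\calu(\calh)$ leads to the main result. Compact groups $L$ give Lie group models of the string groups which are also correct equivariantly, see Example~\ref{exa:string}. The case $L=\Gamma$ shows that every connected pointed $\Gamma$-$CW$-complex is a classifying space for bundles in which $\Gamma$ acts on the structure group, see Theorem~\ref{the:twisted}.

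In Section~\ref{sec:Banach} we show that no Banach--Lie group can replace $G$ when $\Gamma=S^1$ and $Y=K(\IZ,n)$ with $n\ge3$. So the restriction to almost free actions in~\cite[Section~15]{LU} cannot be removed by passing to another Banach--Lie group. Our own theorem has a limitation too. It does not cover isotropy groups of positive dimension in every Lie group, see Remark~\ref{rem:limits}.

The Borel map was shown to be bijective for compact abelian $G$ by Lashof, May and Segal~\cite{LMS}, and for extensions of finite groups by tori by Rezk~\cite{Rezk}. Atiyah and Segal~\cite{AS} treat $H^3$ for compact Lie groups $\Gamma$, with a topology on $\calp\calu(\calh)$ in which it is not a Lie group. Sati and Schreiber~\cite{SS} give a common framework for truncated structure groups and suitable finite isotropy groups, once a notion of stable bundle is supplied. For trivial $\Gamma$, the realization of homotopy types by topological groups is due to Milnor~\cite{Milnor}, and a Fr\'echet--Lie model of the string group is due to Nikolaus, Sachse and Wockel~\cite{NSW}, building on Stolz~\cite{Stolz}. The contribution of this paper is the control over the compact subgroups of $G$ and their centralizers.

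The proof borrows from several sources. The group $G$ is a point stabilizer in a group of paths of diffeomorphisms of a Hilbert space. The Lie structure comes from Walter~\cite{Walter} and from Neeb's treatment of smooth vectors~\cite{Neeb}. Lemma~\ref{lem:linearization} is the averaging argument for deformations of compact group actions, cf.\ Palais and Stewart~\cite{PS}. The cells that we use for $\calu(\calh)$ are Hilbert space versions of Schwede's global classifying spaces~\cite{Schwede}.

Throughout, $\Gamma$ is a finite-dimensional Lie group with countably many components, $X$ is a proper $\Gamma$-$CW$-complex, and spaces are compactly generated. All other manifolds are modeled on Fr\'echet spaces, which need not be separable. A map between such manifolds is smooth if and only if it preserves smooth curves, and the exponential law holds for $C^\infty([0,1],-)$, see~\cite{KM}. A Lie group is \emph{regular} if for every smooth path $\xi$ in its Lie algebra the equation $g'=\xi g$, $g(0)=1$ has a solution $\Evol(\xi)$ which depends smoothly on $\xi$. Banach--Lie groups are regular, and regularity passes to semidirect products and to groups of smooth based paths~\cite[Section~38]{KM}.

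The sections are as follows.

\tableofcontents


\section{Rigid structure groups}
\label{sec:rigid}

We use the terminology of~\cite{LU}. Let $R\to X$ be a $\Gamma$-equivariant principal $G$-bundle. A point $r\in R$ over $x$ has a \emph{local representation} $\alpha\colon\Gamma_x\to G$, defined by $\gamma r=r\alpha(\gamma)$. By a \emph{family} $\calr$ we mean a set of pairs $(H,\alpha)$, with $H\subseteq\Gamma$ compact and $\alpha\in\hom(H,G)$, which is closed under conjugation in $\Gamma$ and in $G$ and under restriction to closed subgroups. The set of isomorphism classes of bundles over $X$ with local representations in $\calr$ is denoted by $\Bundle_{\Gamma,G,\calr}(X)$.

Write $C_G(\alpha)$ for the centralizer of $\alpha$. Since $\Gamma$ is a Lie group, \emph{Condition}~(H) of~\cite[Definition~6.1]{LU} amounts to three requirements on each $(H,\alpha)\in\calr$. The path component of $\alpha$ lies in its conjugacy class, the projection $G\to G/C_G(\alpha)$ has local sections, and the conjugation map $\iota_\alpha\colon G/C_G(\alpha)\to\hom(H,G)$ is a homeomorphism onto its image.

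\begin{theorem}[{\cite[Lemma~6.2, Theorem~8.1, Section~11, Theorem~13.1]{LU}}]
\label{the:LU}
Suppose that $\calr$ satisfies Condition~\textup{(H)}, and consider bundles with local representations in $\calr$.
\begin{enumerate}
\item A bundle over $\Gamma/H\times D^n$ is isomorphic to $(\Gamma\times_HG)\times D^n$, where $H$ acts on $G$ through some $\alpha$ with $(H,\alpha)\in\calr$;
\item The total space of a bundle over $X$ is a $\Gamma\times G$-$CW$-complex, with one such cell over each equivariant cell of $X$;
\item The functor $\Bundle_{\Gamma,G,\calr}$ is represented by a $\Gamma$-$CW$-complex $B(\Gamma,G,\calr)$. Its $H$-fixed set is weakly equivalent to $\coprod BC_G(\alpha)$, where $\alpha$ runs through the conjugacy classes with $(H,\alpha)\in\calr$.
\end{enumerate}
\end{theorem}

\begin{remark}[Equivariant maps]
\label{rem:obstruction}
Let $Z$ be a left $G$-space. We call $s\colon R\to Z$ \emph{equivariant} if $s(\gamma rg)=g^{-1}s(r)$. Such maps are the $\Gamma$-equivariant sections of $R\times_GZ\to X$. On a cell as in Theorem~\ref{the:LU}~(i) they are the maps from $D^n$ to the set $Z^\alpha$ of points fixed by $\alpha(H)$. Induction over cells gives two facts about a $G$-map $Z\to Z'$. If $Z^\alpha\to Z'^\alpha$ is a weak equivalence for all local representations $\alpha$ of $R$, then it induces a bijection on homotopy classes of equivariant maps out of $R$. If all these maps are Serre fibrations, then it has the lifting property for equivariant homotopies out of $R$.
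\end{remark}

\begin{definition}[Rigid group]
A metrizable group $G$ is \emph{rigid} if for every compact Lie group $H$ and every $\alpha\in\hom(H,G)$ there are a neighborhood $N$ of $\alpha$ and a continuous map $c\colon N\to G$ with $\beta=c(\beta)\,\alpha\,c(\beta)^{-1}$ for all $\beta\in N$.
\end{definition}

After multiplying on the right by $c(\alpha)^{-1}$ we may assume $c(\alpha)=1$.

\begin{lemma}
\label{lem:rigid_H}
If $G$ is rigid, then every family satisfies Condition~\textup{(H)}.
\end{lemma}
\begin{proof}
All conjugacy classes in $\hom(H,G)$ are open. So they are also closed, and each is a union of path components. The map $\beta\mapsto c(\beta)C_G(\alpha)$ is a continuous local inverse of the injective $G$-map $\iota_\alpha$, and $c\circ\iota_\alpha$ is a local section of $G\to G/C_G(\alpha)$.
\end{proof}

\begin{example}
\label{exa:rigid}
Discrete groups are rigid. Compact Lie groups are rigid, because nearby homomorphisms are conjugate~\cite[Lemma~38.1]{CF} and the conjugacy classes are compact homogeneous manifolds.

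Let $\calh$ be a separable complex Hilbert space of infinite dimension. We always give $\calu(\calh)$ the norm topology, in which it is a Banach--Lie group and is contractible~\cite{Kuiper}. It is rigid by the argument of~\cite[Section~15]{LU}. Indeed, if $\|\beta(h)-\alpha(h)\|<1$ for all $h$, then $\int_H\beta(h)\alpha(h)^{-1}dh$ is an invertible intertwiner, and we let $c(\beta)$ be the unitary part of its polar decomposition.
\end{example}


\section{Lifts and structures}
\label{sec:lifts}

From now on $L$ denotes a compact Lie group, a countable discrete group, or $\calu(\calh)$. In each case $L$ is a rigid Banach--Lie group.

\begin{definition}[Standard subgroups and complexes]
If $L$ is compact or discrete, all closed subgroups are called \emph{standard}. The \emph{standard} subgroups of $\calu(\calh)$ are the groups $K\times\calu(V^\perp)$, where $V\subset\calh$ has finite dimension and $K\subseteq\calu(V)$ is closed. A \emph{standard $L$-complex} is an $L$-$CW$-complex with cells $L/S\times D^n$ for standard subgroups $S$.
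\end{definition}

For $S=K\times\calu(V^\perp)$ we have $\calu(\calh)/S=\Emb(V,\calh)/K$, where $\Emb(V,\calh)$ is the contractible space of linear isometric embeddings. The usual process of attaching cells shows that every $L$-space $T$ has a \emph{standard approximation}. This is an $L$-map $Z\to T$ from a standard $L$-complex such that $Z^S\to T^S$ is a weak equivalence for all standard $S$.

\begin{definition}[Lifts and structures]
Let $Q\to X$ be a $\Gamma$-equivariant principal $L$-bundle. For a homomorphism $\pi\colon G\to L$, a \emph{lift of $Q$ to $G$} is a $\Gamma$-equivariant principal $G$-bundle $R\to X$ together with an isomorphism $R\times_GL\cong Q$. An isomorphism of lifts has to induce the identity of $Q$. For an $L$-space $Z$, a \emph{$Z$-structure} on $Q$ is a homotopy class of equivariant maps $Q\to Z$.
\end{definition}

\begin{theorem}[Realization Theorem]
\label{the:realization}
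Let $Z$ be a standard $L$-complex whose underlying space is path connected. Then there are a regular Fr\'echet--Lie group $G$ and a smooth surjective homomorphism $\pi\colon G\to L$ with smooth local sections such that:
\begin{enumerate}
\item The group $G$ is rigid, and every continuous homomorphism from a compact Lie group to $G$ is smooth;
\item For every $\Gamma$, every $X$ and every $\Gamma$-equivariant principal $L$-bundle $Q\to X$, the isomorphism classes of lifts of $Q$ to $G$ are in natural bijection with the $Z$-structures on $Q$.
\end{enumerate}
\end{theorem}

The fixed sets of $Z$ are allowed to be disconnected or empty. The proof occupies the next four sections.


\section{Equivariant $CW$-complexes versus open sets in Hilbert space}
\label{sec:open}

\begin{definition}[Standard representation]
The \emph{basic} representations of a compact Lie group are the finite-dimensional orthogonal ones. Those of a discrete group are all orthogonal representations on real Hilbert spaces. Those of $\calu(\calh)$ are the trivial representation $\IR$ and the Hilbert tensor products $\calh^{\otimes a}\otimes\overline{\calh}{}^{\otimes b}$, regarded as real Hilbert spaces. A \emph{standard representation} is a Hilbert sum of any number of basic ones.
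\end{definition}

On a basic representation $L$ acts smoothly. On a standard representation the action is continuous, but in general not smooth.

\begin{proposition}
\label{pro:open}
Every standard $L$-complex is $L$-homotopy equivalent to an invariant open subset of a standard representation.
\end{proposition}
\begin{proof}
Let $\calo$ be the class of $L$-spaces that are $L$-homotopy equivalent to such an open set.

\smallskip\noindent\emph{Orbits.} We show that $L/S\in\calo$ for standard $S$. If $L$ is compact, take a tubular neighborhood of an orbit of type $L/S$ in a finite-dimensional representation. If $L$ is discrete, take the union of the open balls of radius $1/2$ around the basis vectors of $\ell^2(L/S)$.

Now let $L=\calu(\calh)$, $S=K\times\calu(V^\perp)$ and $n=\dim V$. Every finite-dimensional representation of $\calu(V)$ embeds in a sum of mixed tensor powers of $V$. So there is a finite sum $F$ of functors $W\mapsto W^{\otimes a}\otimes\overline W{}^{\otimes b}$ such that $F(V)$ contains an orbit $\calu(V)/K$. Let $N\subseteq F(V)$ be an invariant tubular neighborhood of it. For an $n$-dimensional subspace $W\subset\calh$, any isometry $V\to W$ carries $N$ to the same open set $N_W\subseteq F(W)$. The space of pairs $(W,w)$ with $w\in N_W$ is $\Emb(V,\calh)\times_{\calu(V)}N$, which is $L$-homotopy equivalent to $L/S$.

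Identify $\calh\otimes\overline\calh$ with the Hilbert--Schmidt operators. Consider the open set of operators $A$ for which $(A+A^*)/2$ does not have the eigenvalue $1/2$ and has exactly $n$ larger eigenvalues, counted with multiplicity. Let $W_A$ be the sum of the eigenspaces of these $n$ eigenvalues. The orthogonal projection $p_A$ onto $W_A$ depends continuously on $A$. Hence the pairs $(A,x)$ with $F(p_A)x\in N_{W_A}$ form an invariant open subset of $(\calh\otimes\overline\calh)\oplus F(\calh)$. Along the segment from $(A,x)$ to $(p_A,F(p_A)x)$ neither $p_A$ nor $F(p_A)x$ changes. So this open set deformation retracts equivariantly onto the space of pairs $(W,w)$.

\smallskip\noindent\emph{Disjoint unions.} Let $Z_i\subseteq E_i$ be invariant open sets. In the Hilbert sum $\bigoplus_j(E_j\oplus\IR)$ put
\[
Z_i'=\{(x_j,t_j)_j\mid x_i\in Z_i,\ t_i>1,\ |t_j|<1\text{ for }j\ne i\}.
\]
These sets are invariant and disjoint. They are open because the $t_j$ tend to zero, and the projection $Z_i'\to Z_i$ is an $L$-homotopy equivalence.

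\smallskip\noindent\emph{Double mapping cylinders.} Let $a_k\colon A\to Z_k$ for $k=0,1$ be $L$-maps between spaces in $\calo$. By homotopy invariance we may assume that $A\subseteq E_A$ and $Z_k\subseteq E_k$ are invariant open sets. In $E=E_A\oplus E_0\oplus E_1$ let $Z_k'$ be the preimage of $Z_k$, and put
\[
A'=\bigl\{(x,y_0,y_1)\bigm| x\in A,\ \|y_k-a_k(x)\|<\min\{1,\dist(a_k(x),E_k\setminus Z_k)\}\text{ for }k=0,1\bigr\}.
\]
This is an invariant open subset of $Z_0'\cap Z_1'$. The graph $A\to A'$ and the projections $Z_k'\to Z_k$ are $L$-homotopy equivalences. So it suffices to treat the double mapping cylinder $C=Z_0'\cup A'\times[0,3]\cup Z_1'$ of the two inclusions. It maps in the obvious way to the invariant open set
\[
W=Z_0'\times(-1,1)\ \cup\ A'\times(0,3)\ \cup\ Z_1'\times(2,4)\ \subseteq\ E\oplus\IR.
\]
Let $\phi\colon(-1,4)\to[0,3]$ be $0$ on $(-1,1]$, be $3$ on $[2,4)$, and be affine in between. Then $(x,t)\mapsto(x,\phi(t))$ is a continuous map $W\to C$. Linear interpolation between $t$ and $\phi(t)$ shows that it is an $L$-homotopy inverse.

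\smallskip\noindent\emph{Conclusion.} Taking products with $\IR^n\setminus\{0\}$ gives $L/S\times S^{n-1}\in\calo$. The $n$-skeleton $Z_n$ of a standard complex $Z$ is the double mapping cylinder of a diagram
\[
\textstyle\coprod_iL/S_i\leftarrow\coprod_iL/S_i\times S^{n-1}\to Z_{n-1},
\]
so it lies in $\calo$ by induction. Finally, $Z$ is $L$-homotopy equivalent to the telescope of its skeleta, which is the double mapping cylinder of $\coprod_{n\text{ even}}Z_n\leftarrow\coprod_nZ_n\to\coprod_{n\text{ odd}}Z_n$.
\end{proof}

For the proof of Theorem~\ref{the:realization} we may therefore assume that $Z$ is a connected invariant open subset of a standard representation $E$. Let $E^\infty$ be the Fr\'echet space of smooth vectors, see Appendix~A, and put
\[
M=Z\cap E^\infty.
\]
This is an open subset of $E^\infty$, and $L$ acts smoothly on it.

\begin{lemma}
\label{lem:M}
For every homomorphism $\lambda\colon H\to L$ the inclusion $M^\lambda\to Z^\lambda$ is a weak equivalence. In particular $M$ is connected, and $M$-structures are the same as $Z$-structures.
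\end{lemma}
\begin{proof}
The $\lambda$-fixed vectors that involve only finitely many basic summands are smooth, and they are dense in $E^\lambda$. Now apply Lemma~\ref{lem:dense} and Remark~\ref{rem:obstruction}.
\end{proof}


\section{A locally transitive group of diffeomorphisms}
\label{sec:diffeos}

Let $\calb$ be the Fr\'echet space of smooth maps $f\colon E\to E$ such that $f$ and all its derivatives are bounded. Let $\cald$ be the group of diffeomorphisms $\varphi$ of $E$ for which $\varphi-\id$ and $\varphi^{-1}-\id$ belong to $\calb$. We identify $\cald$ with a subset of $\calb$ by $\varphi\mapsto\varphi-\id$. The next result is the case of constant weights in Walter's work, and it holds for any Banach space $E$.

\begin{theorem}[Walter~\cite{Walter}]
\label{the:Walter}
The set $\cald$ is open in $\calb$, and with this global chart $\cald$ is a regular Lie group. For a smooth path $\xi$ in $\calb$, the path $\Evol(\xi)$ is the flow of the time-dependent vector field $\xi$.
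\end{theorem}

The group $L$ acts on $\calb$ by $(u\cdot f)(x)=uf(u^{-1}x)$. This action preserves the supremum norm of each derivative, and on $\cald$ it is conjugation. It need not be continuous, which is why we pass to smooth vectors. Let $\calb_Z\subseteq\calb$ be the closed invariant subspace of maps that vanish outside $Z$, and put
\[
D=\cald\cap\calb_Z^\infty.
\]
This is an open subset of the Fr\'echet space $\calb_Z^\infty$.

\begin{lemma}
\label{lem:D}
The set $D$ is a regular Lie group, $L$ acts smoothly on it by automorphisms, and $D\rtimes L$ acts smoothly on $M$.
\end{lemma}
\begin{proof}
The set $\cald\cap\calb_Z$ is the subgroup of elements that fix $E\setminus Z$ pointwise. Hence it preserves $Z$. Its multiplication, its inversion and its action on $Z$ are smooth $L$-equivariant maps. By Lemma~\ref{lem:smooth_vectors}~(iii) they restrict to smooth maps on smooth vectors, and the $L$-actions on $D$ and $M$ are smooth.

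Let $\xi$ be a smooth path in $\calb_Z^\infty$. Its flow fixes $E\setminus Z$ pointwise. Moreover
\[
u\cdot\Evol(\xi)(t)=\Evol(u\cdot\xi)(t),
\]
and by Theorem~\ref{the:Walter} the right side is a smooth $\calb$-valued function of $(u,\xi,t)$. By Lemma~\ref{lem:smooth_vectors}~(ii), $\Evol(\xi)(t)$ lies in $D$ and is a smooth $D$-valued function of $(\xi,t)$. Hence $D$ is regular.
\end{proof}

\begin{lemma}
\label{lem:bump}
For $z\in M$ there is a continuous linear map $E^\infty\to\calb_Z^\infty$, $v\mapsto f_v$, which satisfies $f_v(z)=v$ and is equivariant for the isotropy group $L_z$. There is $\delta>0$ such that $\id+f_v\in D$ whenever the Hilbert norm of $v$ is less than $\delta$.
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ such that the closed $\epsilon$-ball around $z$ lies in $Z$. Choose a smooth function $b\colon\IR\to\IR$ with $b(0)=1$ and support in $[-\epsilon^2,\epsilon^2]$. All derivatives of $x\mapsto b(\|x\|^2)$ are bounded. So Taylor's formula shows that
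\[
E\times E\to\calb,\qquad(y,v)\mapsto\bigl(x\mapsto b(\|x-y\|^2)\,v\bigr)
\]
is smooth. It is $L$-equivariant, so it restricts to a smooth map $E^\infty\times E^\infty\to\calb^\infty$. Let $f_v$ be its value at $(z,v)$. The last claim holds because $v\mapsto f_v$ is also continuous as a map $E\to\calb$, and $\cald$ is open.
\end{proof}


\section{The group $G$ and Condition (H)}
\label{sec:G}

Let $P$ be the group of smooth paths $p\colon[0,1]\to D$ with $p(0)=\id$, under pointwise multiplication. It is an open subset of the Fr\'echet space $\calp$ of smooth paths in $\calb_Z^\infty$ that start at $0$. Put
\[
\hL=P\rtimes L
\]
and let $\pi\colon\hL\to L$ be the projection. Both $P$ and $\hL$ are regular Lie groups, and $\hL$ acts smoothly on $M$ by $(pu)\cdot z=p(1)(uz)$. Replacing $p$ by the path $t\mapsto p(at)$ defines endomorphisms $r_a$ of $\hL$ for $a\in[0,1]$. They form a smooth map $[0,1]\times\hL\to\hL$, they fix $L$ pointwise, and we have $r_0=\pi$ and $r_1=\id$.

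For $z\in M$ take $\delta$ as in Lemma~\ref{lem:bump}. On the $L_z$-invariant open neighborhood $N_z=\{y\in M\mid\|y-z\|<\delta\}$ define
\[
\sigma_z\colon N_z\to P,\qquad\sigma_z(y)(t)=\id+tf_{y-z}.
\]
This map is smooth and $L_z$-equivariant, and $\sigma_z(y)\cdot z=y$. Hence all $P$-orbits in $M$ are open. Since $M$ is connected, $P$ acts transitively.

\begin{definition}[The group $G$]
Fix $z_0\in M$. Let $G\subseteq\hL$ be the isotropy group of $z_0$.
\end{definition}

\begin{lemma}
\label{lem:G_Lie}
The group $G$ is a regular Fr\'echet--Lie group, and $\pi\colon G\to L$ is a smooth surjection with smooth local sections.
\end{lemma}
\begin{proof}
The continuous linear map $\ev\colon\calp\to E^\infty$, $f\mapsto f(1)(z_0)$, has the continuous linear section $\theta(v)(t)=tf_v$, where $f_v$ is formed at $z_0$. Write the elements of $\hL$ as $u\,(\id+f)$ with $(u,f)\in L\times\calp$. Such an element lies in $G$ if and only if $\ev(f)=u^{-1}z_0-z_0$. So the diffeomorphism
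\[
(u,f)\mapsto\bigl(u,\ f-\theta(u^{-1}z_0-z_0)\bigr)
\]
of $L\times\calp$ carries $G$ onto an open subset of $L\times\ker(\ev)$. Thus $G$ is a submanifold of $\hL$, hence a Lie group, and in this chart $\pi$ is the first projection. It is surjective because $P$ acts transitively on $M$.

If $\xi$ is a smooth path in the Lie algebra of $G$ and $g=\Evol(\xi)$ is formed in $\hL$, then $t\mapsto g(t)^{-1}z_0$ has derivative zero. So $g$ stays in $G$, and $G$ is regular.
\end{proof}

\begin{lemma}[Linearization]
\label{lem:linearization}
For every compact Lie group $H$ there is a continuous map $\psi\colon\hom(H,\hL)\to P$ such that
\[
\alpha=\psi(\alpha)\,(\pi\circ\alpha)\,\psi(\alpha)^{-1}\qquad\text{for all }\alpha.
\]
\end{lemma}
\begin{proof}
Put $\alpha_a=r_a\circ\alpha$, and let $\eta_a(h)=(\partial_a\alpha_a(h))\,\alpha_a(h)^{-1}$ be the right logarithmic derivative with respect to $a$. It lies in the Lie algebra $\calp$ of $P$, since $\pi\circ\alpha_a$ does not depend on $a$. Differentiating $\alpha_a(hk)=\alpha_a(h)\alpha_a(k)$ gives
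\[
\eta_a(hk)=\eta_a(h)+\Ad(\alpha_a(h))\,\eta_a(k).
\]
Integrate over $k$ with respect to the normalized Haar measure. For $\xi_a=\int_H\eta_a(k)\,dk$ we obtain
\[
\xi_a=\eta_a(h)+\Ad(\alpha_a(h))\,\xi_a.
\]
The map $\hL\to C^\infty([0,1],\calp)$ which sends $e$ to the logarithmic derivative of $a\mapsto r_a(e)$ is continuous. Therefore $\xi$ is a smooth path, and it depends continuously on $\alpha$.

Let $g_a=\Evol(\xi)(a)\in P$. The right logarithmic derivative of $a\mapsto g_a^{-1}\alpha_a(h)g_a$ is
\[
\Ad(g_a^{-1})\bigl(-\xi_a+\eta_a(h)+\Ad(\alpha_a(h))\,\xi_a\bigr)=0.
\]
Hence $g_1^{-1}\alpha g_1=\alpha_0=\pi\circ\alpha$, and we put $\psi(\alpha)=g_1$.
\end{proof}

\begin{proposition}
\label{pro:G_rigid}
The groups $\hL$ and $G$ are rigid. Continuous homomorphisms from compact Lie groups to them are smooth.
\end{proposition}
\begin{proof}
Since $L$ is a rigid Banach--Lie group, the rigidity of $\hL$ and both smoothness claims follow from Lemma~\ref{lem:linearization}.

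Let $\alpha\in\hom(H,G)$, and put $\lambda=\pi\circ\alpha$ and $\psi=\psi(\alpha)$. The point $z=\psi^{-1}z_0$ is fixed by $\lambda$. For $y\in M^\alpha$ near $z_0$ define
\[
\kappa(y)=\psi\,\sigma_z(\psi^{-1}y)\,\psi^{-1}.
\]
Then $\kappa(y)z_0=y$. Since $\sigma_z$ is $L_z$-equivariant and $\psi^{-1}y$ is fixed by $\lambda$, the element $\kappa(y)$ centralizes $\alpha$.

For $\beta\in\hom(H,G)$ near $\alpha$, the rigidity of $\hL$ gives $c(\beta)\in\hL$ with $\beta=c(\beta)\alpha c(\beta)^{-1}$ and $c(\alpha)=1$. As $\beta$ fixes $z_0$, the point $c(\beta)^{-1}z_0$ lies in $M^\alpha$, and it is near $z_0$. The element
\[
c(\beta)\,\kappa\bigl(c(\beta)^{-1}z_0\bigr)
\]
depends continuously on $\beta$ and conjugates $\alpha$ to $\beta$. It fixes $z_0$, so it lies in $G$.
\end{proof}


\section{Classification of lifts}
\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{the:realization}]
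By Lemma~\ref{lem:G_Lie} and Proposition~\ref{pro:G_rigid} only assertion~(ii) remains. By Lemma~\ref{lem:M} we may replace $Z$ by $M$. For an equivariant map $s\colon Q\to M$ put
\[
R_s=\{[q,e]\in Q\times_L\hL\mid ez_0=s(q)\}.
\]
The orbit map $\hL\to M$ is surjective and has local sections. So $R_s$ is a $\Gamma$-equivariant principal $G$-bundle, and $[q,e]\mapsto q\pi(e)$ makes it a lift of $Q$. This construction commutes with pullbacks. We show in three steps that it induces the desired bijection.

\smallskip\noindent\emph{Every lift is isomorphic to some $R_s$.} Let $R$ be a lift and put $\widehat R=R\times_G\hL$. It comes with a map to $Q$ and with the equivariant map $\widehat s\colon\widehat R\to M$, $[r,e]\mapsto e^{-1}z_0$. We have $R=\widehat s^{\,-1}(z_0)$.

Consider the $\hL$-space $\hL/L\cong P$. For $\alpha\colon H\to\hL$ with $\lambda=\pi\circ\alpha$, Lemma~\ref{lem:linearization} identifies $(\hL/L)^\alpha$ with $(\hL/L)^\lambda$, which is the centralizer $P^\lambda$ of $\lambda$ in $P$. The endomorphisms $r_a$ contract $P^\lambda$ to a point. Since $\hL$ is rigid, Remark~\ref{rem:obstruction} applies to $\widehat R$ and gives an equivariant map $\widehat R\to\hL/L$. The preimage of the coset $L$ is a $\Gamma$-equivariant principal $L$-bundle, and the map $\widehat R\to Q$ identifies it with $Q$. Hence $\widehat R\cong Q\times_L\hL$ over $Q$. Under this isomorphism $R$ becomes $R_s$, where $s$ is the restriction of $\widehat s$.

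\smallskip\noindent\emph{If $R_s\cong R_{s'}$, then $s$ and $s'$ are homotopic.} The automorphisms of $Q\times_L\hL$ over $Q$ are the maps $[q,e]\mapsto[q,\varphi(q)e]$, where $\varphi\colon Q\to P$ is equivariant for the conjugation action of $L$ on $P$. Such an automorphism carries $R_s$ to $R_{\varphi\cdot s}$. An isomorphism of lifts $R_s\to R_{s'}$ extends to an automorphism of this kind. So $s'=\varphi\cdot s$ for some $\varphi$, and $(r_a\circ\varphi)\cdot s$ is an equivariant homotopy from $s$ to $s'$.

\smallskip\noindent\emph{If $s_0$ and $s_1$ are homotopic, then $R_{s_0}\cong R_{s_1}$.} Consider the $L$-map
\[
m\colon P\times M\to M\times M,\qquad(p,y)\mapsto(y,py).
\]
For every $\lambda\colon H\to L$ the map $m^\lambda$ on fixed sets is locally trivial, with possibly empty fibers. Indeed, for $y,z\in M^\lambda$ a trivialization over $N_y^\lambda\times N_z^\lambda$ is given by
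\[
(y',z',p)\mapsto\bigl(\sigma_z(z')\,p\,\sigma_y(y')^{-1},\,y'\bigr),\qquad p\in P^\lambda,\ py=z.
\]
Hence $m^\lambda$ is a Serre fibration. Let $s_t$ be an equivariant homotopy. By Remark~\ref{rem:obstruction}, the homotopy $(s_0,s_t)$ lifts along $m$ to an equivariant homotopy $(\varphi_t,s_0)$ with $\varphi_0=1$. Then $s_1=\varphi_1\cdot s_0$, so $\varphi_1$ defines an isomorphism of lifts $R_{s_0}\to R_{s_1}$.
\end{proof}


\section{Stable bundles and the Borel construction}
\label{sec:Borel}

In this section $L=\calu(\calh)$.

\begin{definition}[Stable system]
\label{def:stable}
A continuous homomorphism $\lambda\colon H\to\calu(\calh)$ from a compact Lie group is \emph{stable} if it is injective and each irreducible representation that occurs in it occurs infinitely often.

Let $\calf$ be a set of compact subgroups of $\Gamma$ which is closed under conjugation and under passage to closed subgroups. A \emph{stable system} for $\calf$ assigns to each $H\in\calf$ a conjugacy class $[\lambda_H]$ of stable homomorphisms. We require that $h\mapsto\lambda_{H'}(\gamma h\gamma^{-1})$ belongs to $[\lambda_H]$ whenever $\gamma H\gamma^{-1}\subseteq H'$.

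Given a stable system and a homomorphism $\pi\colon G\to\calu(\calh)$, the family of \emph{stable local representations} is
\[
\cals=\{(H,\alpha)\mid H\in\calf,\ \alpha\in\hom(H,G),\ \pi\circ\alpha\in[\lambda_H]\}.
\]
\end{definition}

A norm continuous representation contains only finitely many irreducible representations. Hence the centralizer of a stable $\lambda$ is a finite product of copies of $\calu(\calh)$, and it is contractible.

\begin{lemma}
\label{lem:systems}
A stable system exists in each of the following cases:
\begin{enumerate}
\item The set $\calf$ consists of the finite subgroups of $\Gamma$. This includes all compact subgroups if $\Gamma$ is discrete;
\item The set $\calf$ consists of all compact subgroups, and $\Gamma$ has a faithful finite-dimensional representation;
\item The set $\calf$ consists of all compact subgroups, and $\Gamma$ is almost connected.
\end{enumerate}
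\end{lemma}
\begin{proof}
We take $\lambda_H=V_H\otimes\ell^2$ for a faithful finite-dimensional complex representation $V_H$. In case~(i) it is the regular representation, and in case~(ii) it is the restriction of the given one. In case~(iii) choose a maximal compact subgroup $K$ and a faithful representation $V$ of $K$. Let $V_H$ be the fiber of $\Gamma\times_KV\to\Gamma/K$ at an $H$-fixed point. Since $(\Gamma/K)^H$ is nonempty and connected, the isomorphism class of $V_H$ is well defined. The compatibility condition is clear in all three cases.
\end{proof}

\begin{theorem}[Classification by the Borel construction]
\label{the:Borel}
Let $Y$ be a connected $CW$-complex. Then there are a rigid regular Fr\'echet--Lie group $G$, a smooth homomorphism $\pi\colon G\to\calu(\calh)$ and a weak equivalence $BG\simeq Y$ with the following property. For every Lie group $\Gamma$, every stable system for a set $\calf$ of compact subgroups, and every $\Gamma$-$CW$-complex $X$ with isotropy groups in $\calf$, the Borel map
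\[
\Bundle_{\Gamma,G,\cals}(X)\to[E\Gamma\times_\Gamma X,BG]\cong[E\Gamma\times_\Gamma X,Y]
\]
is bijective. Equivalently, $B(\Gamma,G,\cals)\to\map(E\Gamma,BG)$ is a weak equivalence on $H$-fixed sets for all $H\in\calf$.
\end{theorem}

For the proof let $T=\map(L,Y)$, with the action $(u\phi)(v)=\phi(vu)$. Then $T^S=\map(L/S,Y)$ for every closed subgroup $S$. Choose a standard approximation $Z\to T$. The image of a stable homomorphism is never a standard subgroup, so the next lemma needs an argument.

\begin{lemma}
\label{lem:stable_fixed}
For every stable $\lambda\colon H\to L$ the map $Z^\lambda\to T^\lambda$ is a weak equivalence. In particular $Z$ is path connected.
\end{lemma}
\begin{proof}
By Proposition~\ref{pro:open} we may assume that $Z$ is an invariant open subset of a standard representation $E$. Let $V$ run through the directed set of finite-dimensional $H$-invariant subspaces of $\calh$ on which $H$ acts faithfully. Their union is dense in $\calh$. The standard subgroups
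\[
S_V=\lambda(H)|_V\times\calu(V^\perp)
\]
contain $\lambda(H)$, and they decrease as $V$ grows.

The orthogonal projection onto $V$ induces projections on all mixed tensor powers of $\calh$, hence on $E$. These map $E^\lambda$ into $E^{S_V}$, and they converge strongly to the identity. So $\bigcup_VE^{S_V}$ is dense in $E^\lambda$. Lemma~\ref{lem:dense} gives
\[
\pi_*(Z^\lambda)=\colim_V\pi_*(Z^{S_V}).
\]
The group $H$ acts freely on the contractible metrizable spaces $L$ and $\Emb(V,\calh)$. Both are therefore universal numerable principal $H$-bundles~\cite{Dold}, and
\[
L/\lambda(H)\to L/S_V=\Emb(V,\calh)/H
\]
is a homotopy equivalence. Hence each composite $Z^{S_V}\to T^{S_V}\to T^\lambda$ is a weak equivalence. This proves the first claim. For trivial $H$ it says that $Z$ is weakly equivalent to $T\simeq Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Borel}]
Let $\pi\colon G\to L$ be the extension that Theorem~\ref{the:realization} associates to $Z$.

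The stable system is a family $\calr$ for $(\Gamma,L)$. By Theorem~\ref{the:LU}~(iii), $B(\Gamma,L,\calr)^H$ is weakly equivalent to the contractible space $BC_L(\lambda_H)$ for $H\in\calf$. So there is, up to isomorphism, exactly one $\Gamma$-equivariant principal $L$-bundle $Q\to X$ with local representations in $\calr$. A $G$-bundle $R$ has local representations in $\cals$ if and only if $R\times_GL\cong Q$. Hence $\Bundle_{\Gamma,G,\cals}(X)$ is the set of isomorphism classes of lifts of $Q$ modulo the automorphism group of $Q$.

Automorphisms of $Q$ are equivariant maps from $Q$ to $L$ with the conjugation action. The relevant fixed sets $C_L(\lambda_H)$ are contractible. So every automorphism is homotopic to the identity, and it acts trivially on $Z$-structures. Theorem~\ref{the:realization}, Lemma~\ref{lem:stable_fixed} and Remark~\ref{rem:obstruction} now give
\[
\Bundle_{\Gamma,G,\cals}(X)\cong\{Z\text{-structures on }Q\}\cong\{T\text{-structures on }Q\}\cong[Q/\Gamma,Y].
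\]
The last bijection sends $s\colon Q\to T$ to the map $q\mapsto s(q)(1)$. Its inverse sends $g\colon Q/\Gamma\to Y$ to the map $s$ with $s(q)(v)=g(qv^{-1})$.

Next consider the projections
\[
X_{h\Gamma}\leftarrow Q_{h\Gamma}\rightarrow Q/\Gamma.
\]
For $X=\Gamma/H$ they arise from $E\Gamma\leftarrow E\Gamma\times L\to L$ by dividing out $H$. All three spaces are universal principal $H$-bundles, since $\lambda_H$ is injective. So both projections are homotopy equivalences in this case, and by induction over cells they are so for every $X$. We obtain a natural bijection
\[
\chi\colon\Bundle_{\Gamma,G,\cals}(X)\xrightarrow{\cong}[X_{h\Gamma},Y].
\]

For trivial $\Gamma$ it is a natural bijection $[X,BG]\cong[X,Y]$ on $CW$-complexes, and it defines a weak equivalence $BG\simeq Y$. For general $\Gamma$, let $s\colon Q\to M$ be equivariant. The Borel construction of $R_s$ is the $G$-bundle associated to the $L$-bundle $Q_{h\Gamma}\to X_{h\Gamma}$ and to the composite $Q_{h\Gamma}\to Q/\Gamma\to M$. By the definition of $\chi$, this bundle has the same invariant as $R_s$. Hence $\chi$ is the Borel map.

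The formulation in terms of fixed sets follows from the Yoneda lemma in the homotopy category of $\Gamma$-$CW$-complexes with isotropy groups in $\calf$.
\end{proof}

\begin{remark}[Groups that are not covered]
\label{rem:limits}
Let $\Gamma=T^2\rtimes_A\IZ$ for a hyperbolic matrix $A$. The set of all compact subgroups of $\Gamma$ has no stable system, because the weights of $\lambda_{T^2}$ would form a finite $A$-invariant set generating $\IZ^2$. For this group Theorem~\ref{the:Borel} covers almost free actions, but not all proper actions. We do not know whether another Lie group $G$ would cover them.
\end{remark}


\section{Examples}
\label{sec:examples}

\subsection{Borel cohomology and maps between classifying spaces}

\begin{example}[Higher analogues of the projective unitary group]
Let $A$ be an abelian group, let $n\ge1$, and take $Y=K(A,n)$. We obtain a regular Fr\'echet--Lie group $G$ of the weak homotopy type $K(A,n-1)$ and natural bijections
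\[
\Bundle_{\Gamma,G,\cals}(X)\cong H^n(E\Gamma\times_\Gamma X;A)
\]
in all cases of Lemma~\ref{lem:systems}. For $A=\IZ$, $n=3$ and almost free actions this is the classification that~\cite[Section~15]{LU} obtains with $\calp\calu(\calh)$. Taking $Y=BGL_1(\mathbf E)$ for a ring spectrum $\mathbf E$, we see in the same way that the twists of Borel equivariant $\mathbf E$-cohomology are classified by equivariant principal bundles with a Lie structure group.
\end{example}

\begin{example}[Maps between classifying spaces]
Let $G$ be as in Theorem~\ref{the:Borel}, let $K$ be a compact Lie group, and let $\lambda\colon K\to\calu(\calh)$ be stable. Apply the theorem to $\Gamma=K$ and to the system of restrictions of $\lambda$. For $X$ a point it says that $\alpha\mapsto B\alpha$ is a bijection
\[
\{\alpha\in\hom(K,G)\mid\pi\circ\alpha\text{ is conjugate to }\lambda\}/G\xrightarrow{\cong}[BK,BG].
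\]
Moreover, Theorem~\ref{the:LU}~(iii) gives weak equivalences
\[
BC_G(\alpha)\simeq\map(BK,BG)_{B\alpha}.
\]
So every map $BK\to BG$ comes from a smooth homomorphism. For $Y=BSU(2)$ this includes the unstable Adams operations, and for $Y=K(\IZ,4)$ it includes every level of every compact Lie group.
\end{example}

\subsection{Equivariant string structures}

\begin{example}
\label{exa:string}
Let $L$ be a compact Lie group and let $F$ be a path connected $L$-space. Apply Theorem~\ref{the:realization} to a standard approximation $Z$ of $\map(EL,F)$. The case of trivial $\Gamma$ shows that $BG\to BL$ is equivalent to $EL\times_LF\to BL$.

Let $Q\to X$ be a $\Gamma$-equivariant principal $L$-bundle with injective local representations. By adjunction, its $Z$-structures are the homotopy classes of $L$-maps $EL\times Q/\Gamma\to F$. Since $\Gamma$ acts freely on $Q$, induction over cells shows that the projections
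\[
Q_{h\Gamma}\leftarrow EL\times Q_{h\Gamma}\to EL\times Q/\Gamma
\]
are $L$-homotopy equivalences. Hence the lifts of $Q$ to $G$ correspond to the homotopy classes of sections of $Q_{h\Gamma}\times_LF\to X_{h\Gamma}$.

Now let $L$ be simple and simply connected. Choose $F$ such that $EL\times_LF$ is the homotopy fiber of a generator $c\colon BL\to K(\IZ,4)$. Then $G$ is a Lie group model of the string group of $L$. The bundle $Q$ lifts equivariantly to $G$ if and only if $c(Q_{h\Gamma})\in H^4(X_{h\Gamma};\IZ)$ vanishes. In that case the isomorphism classes of lifts form a torsor under $H^3(X_{h\Gamma};\IZ)$.
\end{example}

\subsection{Bundles with an action on the structure group}

Let $\tau$ be an action of $\Gamma$ on a group $N$ by automorphisms. A \emph{$(\Gamma,\tau,N)$-bundle} over $X$ is a principal $N$-bundle with a $\Gamma$-action which covers the action on $X$ and satisfies $\gamma(rn)=(\gamma r)\,\tau_\gamma(n)$, see~\cite[Section~I.8]{Dieck}. Its local representations are crossed homomorphisms, and we put no restriction on them.

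\begin{theorem}[Every $\Gamma$-homotopy type is a classifying space]
\label{the:twisted}
Let $\Gamma$ be compact or discrete. Let $Z$ be a $\Gamma$-$CW$-complex which has a fixed point and whose underlying space is connected. Then there is a regular Fr\'echet--Lie group $N$ with a smooth action $\tau$ of $\Gamma$ such that, for all proper $\Gamma$-$CW$-complexes $X$, the isomorphism classes of $(\Gamma,\tau,N)$-bundles over $X$ are in natural bijection with $[X,Z]^\Gamma$.
\end{theorem}
\begin{proof}
Carry out the construction of Section~\ref{sec:G} with $L=\Gamma$ and with a base point $z_0\in M^\Gamma$, which exists by Lemma~\ref{lem:M}. Then $G=N\rtimes_\tau\Gamma$, where $N=G\cap P$ and $\tau$ is conjugation. The proof of Lemma~\ref{lem:G_Lie} shows that $N$ is open in $\ker(\ev)$ and is regular.

Let $Q=X\times\Gamma$ with the diagonal left action. If $R$ is a lift of $Q$, then the preimage $R_0$ of $X\times\{1\}$ is a $(\Gamma,\tau,N)$-bundle for the action $r\mapsto\gamma r\gamma^{-1}$. Conversely, a $(\Gamma,\tau,N)$-bundle $R_0$ gives the lift $R_0\times_NG$ with $\gamma[r,g]=[\gamma r,\gamma g]$. These constructions are inverse to one another up to natural isomorphism. Finally, $s\mapsto s(-,1)$ identifies the equivariant maps $Q\to Z$ with the $\Gamma$-maps $X\to Z$. Now apply Theorem~\ref{the:realization}.
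\end{proof}

For instance, for $n\ge1$ the $n$-th Bredon cohomology group with any coefficient system classifies $(\Gamma,\tau,N)$-bundles for a suitable Lie group $N$.


\section{The case of Banach--Lie groups}
\label{sec:Banach}

The weights of a circle acting on a Banach--Lie algebra are bounded. This is why the representation $E$ had to contain tensors of unbounded degree, and it rules out Banach--Lie structure groups altogether.

\begin{theorem}
\label{the:Banach}
Let $G$ be a Banach--Lie group with $BG\simeq K(\IZ,n)$ for some $n\ge3$. Let $\calr$ be a family for $(S^1,G)$ which satisfies Condition~\textup{(H)}. Then the Borel map
\[
\Bundle_{S^1,G,\calr}(X)\to H^n(X_{hS^1};\IZ)
\]
fails to be bijective for some finite $S^1$-$CW$-complex $X$.
\end{theorem}
\begin{proof}
Suppose that it is always bijective. Let $R_0$ be the bundle over a point with class zero, and let $\alpha\colon S^1\to G$ be a local representation of it. The action $\Ad\circ\alpha$ on the Lie algebra $\mathfrak g$ has a bounded generator, so it has finitely many weights. Choose a prime $p$ larger than their absolute values, and let $\alpha'$ be the restriction of $\alpha$ to the cyclic subgroup $C_p$. Then $S^1$ and $C_p$ have the same fixed vectors in $\mathfrak g$. Since the exponential map is an equivariant local homeomorphism at $0$, the subgroup $C_G(\alpha)$ is open in $C_G(\alpha')$. Hence it is also closed.

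Put $k=n-2\ge1$ and let $S^1$ act trivially on $S^k$. Let $x\in H^2(BS^1;\IZ)$ and $\iota\in H^k(S^k;\IZ)$ be generators, and let $R\to S^k$ be the bundle with the nonzero class $p\cdot x\times\iota$. Its restriction to any point has class zero, so it is isomorphic to $R_0$. By Theorem~\ref{the:LU}~(i), $R$ is obtained by gluing two copies of $R_0\times D^k$ along a pointed map $g\colon S^{k-1}\to C_G(\alpha)$.

The pullback of $R$ to $S^1/C_p\times S^k$ has class zero in $H^n(BC_p\times S^k;\IZ)$. So it is isomorphic to the pullback of $R_0$. This means that $g$ extends to a map $D^k\to C_G(\alpha')$. The extension has connected image, so it lands in $C_G(\alpha)$. Hence $R\cong R_0\times S^k$, and the class of $R$ is zero. This is a contradiction.
\end{proof}


\section{Appendix A: Smooth vectors}
\label{sec:smooth_vectors}

Let the Banach--Lie group $L$ act linearly on a Fr\'echet space $F$ whose topology is defined by a sequence of invariant seminorms. The action need not be continuous. Let $F^\infty$ be the space of all $v\in F$ whose orbit map $u\mapsto uv$ is smooth. The group $L$ and its Lie algebra act on $F^\infty$. The iterated derivative of the orbit map of $v$ along the left invariant vector fields $\xi_1,\ldots,\xi_n$ is $u\mapsto u\,\xi_1\cdots\xi_nv$. For each defining seminorm $q$ and each $n\ge0$ put
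\[
q_n(v)=\sup\{q(\xi_1\cdots\xi_nv)\mid\|\xi_1\|,\ldots,\|\xi_n\|\le1\}.
\]
This is finite, because $\xi_1\cdots\xi_nv$ is continuous and multilinear in the $\xi_i$. We give $F^\infty$ the topology defined by the seminorms $q_n$. For Banach spaces $F$, the completeness of $F^\infty$ and the smoothness of the action are due to Neeb~\cite{Neeb}.

\begin{lemma}
\label{lem:smooth_vectors}
\begin{enumerate}
\item The space $F^\infty$ is a Fr\'echet space;
\item A map $c\colon N\to F$ from a manifold is a smooth map into $F^\infty$ if and only if $L\times N\to F$, $(u,y)\mapsto u\,c(y)$, is smooth;
\item The action of $L$ on $F^\infty$ is smooth. Every smooth equivariant map between invariant open subsets of such spaces restricts to a smooth map between their sets of smooth vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(v_j)$ be a Cauchy sequence in $F^\infty$, with limit $v$ in $F$. Since the seminorms are invariant, the maps $(u,\xi_1,\ldots,\xi_n)\mapsto u\,\xi_1\cdots\xi_nv_j$ converge uniformly for $u\in L$ and bounded $\xi_i$. So the orbit map of $v$ has continuous iterated left invariant derivatives of all orders. Hence $v\in F^\infty$, and $q_n(v_j-v)\to0$.

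(ii) Smoothness can be tested on curves, so we may assume $N=\IR$. Put $\Phi(u,t)=u\,c(t)$. Suppose that $c$ is smooth into $F^\infty$. Then all iterated partial derivatives of $\Phi$ exist, and they have the form $u\,\xi_1\cdots\xi_nc^{(k)}(t)$. For fixed $t$ they are continuous in $(u,\xi_1,\ldots,\xi_n)$. They are jointly continuous because of the estimate
\[
q\bigl(u\,\xi_1\cdots\xi_n(v-v')\bigr)\le q_n(v-v')\,\|\xi_1\|\cdots\|\xi_n\|.
\]
Hence $\Phi$ is smooth.

Conversely, suppose that $\Phi$ is smooth. Then $u\,c^{(k)}(t)=\partial_t^k\Phi(u,t)$, so $c^{(k)}(t)\in F^\infty$. The expression $\xi_1\cdots\xi_nc^{(k)}(t)$ is jointly continuous, it is multilinear in the $\xi_i$, and its $t$-derivative is $\xi_1\cdots\xi_nc^{(k+1)}(t)$. So $q_n(c^{(k)}(t))$ is locally bounded in $t$ for all $n$ and $k$. Taylor's formula gives
\[
q_n\bigl(c^{(k)}(t+h)-c^{(k)}(t)-h\,c^{(k+1)}(t)\bigr)=O(h^2).
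\]
Thus $c$ is a smooth curve in $F^\infty$.

(iii) Applying (ii) to the identity shows that $L\times F^\infty\to F$, $(u,v)\mapsto uv$, is smooth. Both claims now follow from (ii), using the identities $u(u'v)=(uu')v$ and $u\,\Psi(v)=\Psi(uv)$ for an equivariant map $\Psi$.
\end{proof}


\section{Appendix B: Dense subspaces}
\label{sec:dense}

The following lemma is a variant of results of Palais~\cite{Palais}.

\begin{lemma}
\label{lem:dense}
Let $O$ be an open subset of a locally convex space $F$. Let $(F_i)$ be a directed system of linear subspaces with dense union. Suppose that each $F_i$ carries a locally convex topology such that all inclusions $F_i\to F_j$ and $F_i\to F$ are continuous. Then
\[
\colim_i\pi_n(O\cap F_i)\to\pi_n(O)
\]
is bijective for all $n\ge0$ and all base points in $\bigcup_iO\cap F_i$.
\end{lemma}
\begin{proof}
Let $f\colon D^n\to O$ be a map whose restriction to $S^{n-1}$ is a continuous map into $O\cap F_i$. It suffices to deform $f$, through maps of this kind, to a continuous map into some $O\cap F_j$. By compactness and local convexity, a straight line homotopy in $O\cap F_i$ deforms $f|_{S^{n-1}}$ to a map which is affine on the simplices of a fine triangulation. Extend this homotopy over $D^n$. Now choose a fine triangulation of $D^n$ that subdivides the given one on $S^{n-1}$. Move the images of the interior vertices slightly so that they lie in one $F_j\supseteq F_i$, and extend affinely. The resulting map is continuous into $F_j$. For a sufficiently fine triangulation and sufficiently small moves, it is homotopic to $f$ relative to $S^{n-1}$ by a straight line homotopy in $O$.
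\end{proof}


\end{document}
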